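\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{scholium}[lemma]{Scholium}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The Geometry of the Other Bing Involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman and Starbird proved that every conjugate of Bing's wild reflection of $S^3$ has a modulus of continuity that is exponential, up to a polylogarithm, along some sequence of scales. Their proof needs the fixed set to be a surface. They asked about the orientation-preserving involution of Montgomery and Zippin, which fixes a wild circle. We prove that every conjugate of this involution has a fully exponential modulus at every scale: for each small $\delta$, some two points at distance at most $\delta$ are carried at least $c/\log(1/\delta)$ apart. This is sharp up to the constant. The lower bound holds for every nontrivial finite orientation-preserving group whose fixed circle runs through nested solid tori formed from finitely many essential, reversible links. For the ramified involutions we also determine the inherent modulus up to a constant factor.
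\end{abstract}

\maketitle

\section{Introduction}

No change of coordinates makes a wild symmetry smooth, and one can ask by how much it must miss. For a finite group $G$ of homeomorphisms of the unit sphere $S^3$, put
\[
\omega_G(\delta)=\max\{\dist(gx,gy): g\in G,\ \dist(x,y)\le\delta\}.
\]
We write $\omega_I$ when $G$ is generated by an involution $I$. A lower bound is \emph{inherent} if it holds for all topological conjugates, with constants that may depend on the conjugate.

Bing \cite{Bi52} constructed a reflection of $S^3$ in a wild 2-sphere. Freedman and Starbird \cite{FS} proved an inherent bound for it. They express the $\delta$ in the definition of continuity as a function of $\epsilon$, and show that for every conjugate and every $\alpha>0$,
\[
\delta^{-1}\ge \exp\bigl(\epsilon^{-1}/\log^{1+\alpha}(\epsilon^{-1})\bigr)
\quad\text{along some sequence }\epsilon\to0,
\]
with refinements by iterated logarithms. They conjecture that a finite group action on a 3-manifold with subexponential modulus is always conjugate to a smooth action.

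Their method depends on the fixed set having codimension one. As the simplest case beyond its reach they single out the ``other Bing involution.'' This is the half-turn about a wild circle that Montgomery and Zippin \cite{MZ} obtained by modifying Bing's construction. Onninen and Pankka \cite{OP} realized both constructions in $W^{1,p}$ for each $p<2$. In the opposite direction, Grillet \cite{Gr} showed that periodic maps with bi-Lipschitz constant close to $1$ are smoothable. We know of no earlier result that excludes even a H\"older conjugate of the Montgomery--Zippin involution.

We extend the theorem of Freedman and Starbird to codimension two. The bound we obtain there has no polylogarithm, holds at every scale, and allows much more general links than Bing's. Circles of \emph{finite toroidal type} are defined in Section \ref{sec:trees}; the condition is topological.

\begin{thm}\label{thm:main}
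Let $G$ be a nontrivial finite group of orientation-preserving homeomorphisms of $S^3$ that fixes pointwise a circle of finite toroidal type. Then there is $c>0$ such that
\[
\omega_G(\delta)\ge \frac{c}{\log(1/\delta)}\qquad\text{for all }0<\delta\le\tfrac12 .
\]
In particular, this holds for every topological conjugate of the Montgomery--Zippin involution.
\end{thm}

In the notation of \cite{FS}, the conclusion is that $\delta^{-1}\ge e^{c/\epsilon}$ for all small $\epsilon$. It cannot be improved.

\begin{thm}\label{thm:sharp}
The Montgomery--Zippin involution has a conjugate $I$ such that, for some constant $B$, $\omega_I(\delta)\le B/\log(1/\delta)$ for all $0<\delta\le\frac12$. So does Bing's involution.
\end{thm}

Thus the inherent modulus of the Montgomery--Zippin involution has order exactly $1/\log(1/\delta)$. Theorem \ref{thm:sharp} is a quantitative form of Bing's second shrink \cite{Bi88}. For the reflection, such a bound is stated along a sequence of scales in \cite[Section 3]{FS}.

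\subsection*{Proof strategy for Theorem \ref{thm:main}}
We count disjoint arcs of diameter at least $\epsilon$ in the fixed circle in two ways.

First, if $16\,\omega_G(\delta)\le\epsilon$, there are only $O(\delta^{-4})$ such arcs (Lemma \ref{lem:arc}). This holds for every orientation-preserving action with a fixed circle, and it takes the place of the Bag Lemma of \cite{FS}. It is a form of Smith's inequality for persistent cohomology. Smith-type inequalities for barcodes are familiar in symplectic topology \cite{SZ}, and the use of a fine triangulation to bound persistent ranks comes from \cite{CEHM}.

Second, there are at least $e^{c/\epsilon}$ such arcs. Here we use Bing's parallel planes. For his link, the number of transitions between planes drops by at most two, on average, from a torus to its daughters. This interlacing inequality was developed in \cite{AS}, extended to other links in \cite{KP}, and used in \cite{FS}. We prove that every essential reversible link satisfies a weighted inequality of this kind. The weights come from an extremal problem for least-area spheres.

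\subsection*{A note on what is not proved}
We do not prove the conjecture of \cite{FS} for arbitrary wild actions. Nor do we improve their lower bound for the reflection itself. A sphere, however regular, contains arbitrarily many disjoint long arcs, so our count says nothing there.

\subsection{Toroidal decompositions}\label{sec:trees}
Let $V=S^1\times D^2$, and let $Y=S^1\times S^2$ be its double. A \emph{pattern} is a smooth link $L$ in the interior of $V$. We call it \emph{essential} if it meets every nonseparating 2-sphere in $Y$. This asks somewhat more than that $L$ meet every meridional disk. We call it \emph{reversible} if some smooth involution of $V$ acts as $-1$ on $H_1(V)$ and carries each component of $L$ to itself.

A \emph{tree of tori} consists of locally flat solid tori in $S^3$. There is a root, and each torus has finitely many disjoint daughters in its interior. The \emph{limit set} $C$ consists of the points that lie in a torus of every generation.

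\begin{defin}\label{def:type}
A simple closed curve $F\subset S^3$ has \emph{finite toroidal type} if there is a tree of tori with the following properties.
\begin{enumerate}
\item The largest diameter in generation $n$ tends to $0$, and $C\subset F$.
\item There is a finite list of essential reversible patterns such that each torus, together with its daughters, is homeomorphic to $V$ together with a tubular neighborhood of a pattern on the list.
\item There is an integer $q$ such that, for each torus $T$, the set $C\cap T$ is the intersection of $C$ with a union of at most $q$ closed arcs of $F$.
\end{enumerate}
\end{defin}

The basic pattern is the \emph{two-link chain}: two doubled arcs, each running halfway around $V$, clasped at both ends. It is symmetric under the reflection $(s,z)\mapsto(-s,z)$ if the clasps have opposite signs, and under the half-turn $(s,z)\mapsto(-s,\bar z)$ if they have equal signs. In both cases it is essential. Indeed, consecutive lifts of its components to $\widetilde Y=\R\times S^2\subset S^3$ have linking number $\pm1$, so no sphere that misses them separates the two ends.

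Iterate this pattern equivariantly and collapse the components of the intersection. The quotient is again $S^3$, and the linear involution descends to it. The reflection gives Bing's involution and the half-turn gives that of Montgomery and Zippin. In the latter case every torus is invariant, so the limit set is fixed, and the fixed circle meets each torus in two arcs. It therefore has finite toroidal type with $q=2$, whichever framings are used in the iteration. The same reasoning applies to any shrinkable decomposition built equivariantly from finitely many essential patterns whose components are all reversed by the half-turn.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Preliminary notation}
Passing to a subgroup, we assume that $G$ has prime order. By Smith theory its fixed set is a circle, and so equals the given circle $F$.

Fix a tree as in Definition \ref{def:type}. An isotopy supported in a thin collar of $\partial T$ makes a torus $T$ smooth \cite{Mo}. It changes neither $C\cap T$ nor the patterns. So we assume that all the tori are smooth. We will not need them to be invariant.

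Let $Q$ be a compact orientable surface properly embedded in a solid torus $T$. A \emph{sheet} is a component of $Q$ that does not separate $T$. The dual graph of $Q$ is a homotopy retract of $T$, so it has at most one cycle. The sheets are the edges of that cycle, and hence are cyclically ordered.

A \emph{thread} for $Q$ is a 1-cycle in the interior of $T$ that generates $H_1(T)$, crosses each sheet exactly once, and misses the rest of $Q$. If there are sheets, we take a single loop that follows the cycle of the dual graph. If there are none, then $H_1(T\setminus Q)\to H_1(T)$ is onto by Mayer--Vietoris, and we take a finite union of loops in $T\setminus Q$. In particular, a sheet has intersection number $\pm1$ with the core, and any other component has intersection number $0$.

Given $N\ge2$, choose $qN$ equally spaced meridional disks of the root, transverse to the boundaries of all the other tori. Any two are at distance at least $c_0/N$, where $c_0>0$ is independent of $N$. We call every $q$th disk a \emph{plane}. For a torus $T$ of the tree, consider the sheets of its intersection with the $N$ planes. The \emph{length} $\ell(T)$ is the number of times that the plane changes as we go once around these sheets in cyclic order. The root has length $N$. Every torus of diameter less than $c_0/N$ has length $0$.

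\subsection*{Few arcs}
The first lemma makes no use of the tree.

\begin{lemma}[Arc Lemma]\label{lem:arc}
There is an absolute constant $A$ with the following property. If a group $G$ of prime order acts on $S^3$ with fixed set a circle $F$, and $0<\delta\le1$, then $F$ contains at most $A\delta^{-4}$ pairwise disjoint arcs of diameter at least $16\,\omega_G(\delta)$.
\end{lemma}

\begin{proof}
We use \v Cech cohomology over the field with $|G|$ elements. Put $\eta=\omega_G(\delta)\ge\delta$. Let $f$ be a coordinate function of $\R^4$ and let $a\in\R$. Define
\[
u=\max_{g\in G}f\circ g,\qquad X_j=\{u\le a+j\eta\}\quad(0\le j\le4).
\]
The sets $X_j$ are compact and invariant, and $u=f$ on $F$.

Triangulate $S^3$ with $R=O(\delta^{-3})$ simplices, counting all dimensions, each of diameter at most $\delta$. On each simplex $u$ varies by at most $\eta$. The closed simplices that meet $X_j$ therefore form a subcomplex between $X_j$ and $X_{j+1}$. Hence $H^*(X_{j+1})\to H^*(X_j)$ has total rank at most $R$.

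For a compact invariant set $X\subset S^3$ we use two standard facts about Borel cohomology \cite[Chapter VII]{Br}. There is a natural spectral sequence
\[
E_2^{s,t}=H^s(G;H^t(X))\Longrightarrow H_G^{s+t}(X),
\]
which vanishes for $t>3$. Also, since $\dim X\le3$, restriction to the fixed set is an isomorphism
\begin{equation}\label{eq:loc}
H_G^4(X)\cong H^4_G(X\cap F)=\bigoplus_t H^{4-t}(G)\otimes H^t(X\cap F).
\end{equation}

The periodic resolution of a cyclic group shows that $\dim H^s(G;M)\le\dim M$ for every module $M$. The map on $E_2$ induced by $X_j\subset X_{j+1}$ factors through the cohomology of $G$ with coefficients in the image of $H^*(X_{j+1})\to H^*(X_j)$. So in total degree $4$ it has rank at most $R$. The same then holds on $E_\infty$.

Thus $H^4_G(X_{j+1})\to H^4_G(X_j)$ respects filtrations with four graded pieces, and its associated graded map has rank at most $R$. After splitting the filtrations, we can write it as a map of rank at most $R$ plus a map that strictly raises the filtration. A composite of four maps of the second kind is zero. Hence $H^4_G(X_4)\to H^4_G(X_0)$ has rank at most $4R$. By \eqref{eq:loc}, so does $H^0(X_4\cap F)\to H^0(X_0\cap F)$. It follows that at most $4R$ components of $X_4\cap F$ meet $X_0$.

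Consider disjoint arcs of $F$ that each meet both $\{f\le a\}$ and $\{f>a+4\eta\}$. A component of $X_4\cap F$ contains none of them, so it meets at most two. There are therefore at most $8R$ such arcs.

Finally, an arc of diameter at least $16\eta$ contains two points at Euclidean distance more than $10\eta$, so some coordinate $f$ varies by more than $5\eta$ on it. The arc is then of the kind just counted for some $a\in\eta\Z\cap[-1,1]$. There are $O(\delta^{-1})$ such pairs $(f,a)$.
\end{proof}

\subsection*{Many arcs}
We now study a single pattern $L=L_1\cup\dots\cup L_m$, with tubular neighborhood $U=U_1\cup\dots\cup U_m$.

Disjoint planar sheets in $V$ can be \emph{capped} as follows. The boundary of a sheet is homologous in $\partial V$ to a meridian, so every boundary circle is either trivial or a meridian. These circles bound disjoint disks in the other half of $Y$. Adding the disks turns the sheets into disjoint nonseparating spheres, in the same cyclic order.

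Recall that a separating sphere in $Y$ bounds a ball, and that disjoint nonseparating spheres cut $Y$ into copies of $S^2\times[0,1]$. We call these copies \emph{chambers}.

\begin{lemma}[Sheet Lemma]\label{lem:sheet}
If $L$ is essential, then every nonseparating sphere $S\subset Y$ transverse to $\partial U$ has a sheet in some $U_i$. Consequently, every sheet that one of the $qN$ disks has in a torus of the tree contains a point of $C$.
\end{lemma}

\begin{proof}
Suppose that $S$ has no such sheet. For each component $Q$ of $S\cap U_i$, where $U_i=S^1\times D^2$, the projection $\partial Q\to\partial D^2$ has total degree zero and so extends over $Q$. Hence $S$ can be homotoped off $L$. The kernel of $\pi_2(Y\setminus L)\to\pi_2(Y)$ is therefore a proper $\pi_1$-invariant subgroup. The sphere theorem \cite{He} gives an embedded sphere in $Y\setminus L$ whose class lies outside this subgroup. That sphere is nonseparating in $Y$, a contradiction.

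By capping, a planar sheet in a torus of the tree contains a sheet in some daughter. Iterating gives a nested sequence of nonempty compact sets whose intersection lies in $C$.
\end{proof}

The next lemma is the only place where reversibility is used. It fails for Antoine's chain of three or more links.

\begin{lemma}[Weight Lemma]\label{lem:weight}
Let $L$ be essential and reversible, with every component null-homologous in $V$. Then there are $p_1,\dots,p_m\ge0$ with sum $1$ such that every nonseparating sphere $S\subset Y$ transverse to $L$ satisfies
\[
\sum_i p_i\,\#(S\cap L_i)\ge1 .
\]
\end{lemma}

We use the theorem of Meeks and Yau \cite{MY} in the following form. For any smooth metric on $Y$, the least area of a homotopically nontrivial map $S^2\to Y$ is attained. Every minimizer is an embedded sphere, since $Y$ contains no projective plane, and any two minimizers are equal or disjoint. The minimizers are two-sided and stable. So by Schoen's curvature estimate \cite{Sc}, minimizers for a smoothly convergent sequence of metrics subconverge smoothly to a minimizer for the limit metric.

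\begin{proof}
Let $\iota$ be the double of the reversing involution. Choose an $\iota$-invariant metric $g$ on $Y$ in which the $U_i$ are invariant and are locally Euclidean products of a line with a disk. This is possible because an invariant metric connection on the normal bundle of a circle is flat. Let $\beta_i\ge0$ be a smooth function of the distance to $L_i$, supported in the interior of $U_i$, with integral $1$ over each flat disk. Put $A_i(S)=\int_S\beta_i\,dA_g$.

The closed form $\beta_i\,dx\wedge dy$ has integral $\pm1$ over each sheet. So $A_i(S)$ is at least the number of sheets of $S$ in $U_i$.

Fix $t>0$. For a probability vector $p$, the area of $S$ in the invariant metric $(t+\sum p_i\beta_i)g$ is
\[
a_p(S)=t\operatorname{area}_g(S)+\sum_i p_iA_i(S).
\]
The least area of a homotopically nontrivial sphere depends continuously on $p$. Choose $p$ to maximize it. Let $\mu$ be the maximum, and let $\mathcal M$ be the compact set of minimizers for this $p$.

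\emph{Step 1. There is a finitely supported, $\iota$-invariant probability measure $\nu$ on $\mathcal M$ with}
\begin{equation}\label{eq:balance}
\sum_S\nu(S)A_i(S)\le\mu\qquad\text{for every } i.
\end{equation}
Let $p'$ be any probability vector, and for $0<s<1$ let $S_s$ be a minimizer for $(1-s)p+sp'$. Then
\[
(1-s)a_p(S_s)+s\,a_{p'}(S_s)\le\mu\le a_p(S_s),
\]
so $a_{p'}(S_s)\le\mu$. Letting $s\to0$ gives $S\in\mathcal M$ with $\sum p_i'A_i(S)\le\mu$. Hence no hyperplane strictly separates the compact convex hull of $\{(A_i(S))_i:S\in\mathcal M\}$ from $(-\infty,\mu]^m$, and the two sets meet. This gives a finitely supported $\nu$ satisfying \eqref{eq:balance}. Since $\mathcal M$ and each $A_i$ are invariant, we may average $\nu$ with its image under $\iota$.

\emph{Step 2. $\mu\ge1$.}
The spheres in the support of $\nu$ are disjoint and nonseparating. After slightly decreasing the radii of the $U_i$, we may assume that they are transverse to $\partial U$. Their lifts to $\widetilde Y=\R\times S^2$ are linearly ordered. Tile $\R$ in this order by closed intervals, one for each lift, of length equal to its mass under $\nu$.

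A generating deck transformation acts on the tiling as a translation by $1$. The lifts of $\iota$ exchange the ends of $\widetilde Y$, so they act as reflections. We may assume that the centers of these reflections lie in $\frac12\Z$.

Let $S$ be a lifted sphere whose interval contains $\frac14$. By Lemma \ref{lem:sheet} it has a sheet in some lift $\widetilde U_i$ of some $U_i$. This lift is a compact solid torus, because $L_i$ is null-homologous. Since $\iota$ preserves $U_i$, some lift of $\iota$ preserves $\widetilde U_i$. It carries $S$ to a sphere $S'$ that also has a sheet in $\widetilde U_i$, and whose interval contains a point of $\Z-\frac14$. So the lifted spheres from $S$ to $S'$, inclusive, have total mass at least $\frac12$.

Take a thread in $\widetilde U_i$ for the union of all the lifted spheres. It is a loop that meets $S$ and $S'$, and hence every sphere between them. Each of these spheres separates $\widetilde Y$, so the thread crosses it at least twice. Each therefore has at least two sheets in $\widetilde U_i$. It follows that $\sum_S\nu(S)A_i(S)\ge2\cdot\frac12$, and \eqref{eq:balance} gives $\mu\ge1$.

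\emph{Step 3.}
A nonseparating sphere $S$ transverse to $L$ is isotopic to a sphere $S^*$ that meets each $U_i$ in $\#(S\cap L_i)$ flat disks. By Step 2,
\[
1\le a_p(S^*)=t\operatorname{area}_g(S^*)+\sum_ip_i\,\#(S\cap L_i).
\]
The vector $p$ depends on $t$ but not on $S$. Any limit point of these vectors as $t\to0$ has the required property.
\end{proof}

\begin{prop}\label{prop:fork}
There is an integer $K\ge1$, depending only on the list of patterns, with the following property. If $\ell(T)=k\ge K$, then either some daughter of $T$ has length at least $k$, or two daughters have length at least $k-K$.
\end{prop}

\begin{proof}
It is enough to find $K$ for one pattern $L$. By ignoring some daughters, we may assume that no proper sublink of $L$ is essential. Identify $T$ with $V$ and the daughters with the $U_i$. Put $k_i=\ell(U_i)$, and choose a thread $\Lambda_i\subset U_i$ for the intersection of $U_i$ with the planes.

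Cap the sheets of the planes in $T$ to obtain spheres $S_j\subset Y$, each labeled by its plane. Call a chamber \emph{mixed} if its two walls have different labels. There are $k$ mixed chambers.

We will modify the spheres. A system of disjoint nonseparating spheres $S_j'$ is \emph{admissible} if it has the same labels and cyclic order, is transverse to the threads and to $\partial U$, and satisfies $S_j'\cap\Lambda_i\subset S_j\cap\Lambda_i$ for all $i,j$. A \emph{through arc} is an arc of a thread in a chamber that joins the two walls. A through arc in a mixed chamber runs between sheets in different planes. So for any admissible system,
\begin{equation}\label{eq:through}
k_i\ \ge\ \text{the number of through arcs of $\Lambda_i$ in mixed chambers.}
\end{equation}

If some $L_i$ is not null-homologous, then $\Lambda_i$ has a through arc in every chamber, and $k_i\ge k$. So assume that all the $L_i$ are null-homologous.

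The exterior $X=Y\setminus\operatorname{int}U$ is irreducible. Indeed, a sphere in $X$ separates $Y$, because $L$ is essential, and so bounds a ball in $Y$. Any other sphere can be pushed off this ball. Deleting the components of $L$ inside the ball therefore leaves an essential link, and by minimality there are no such components.

\emph{Step 1. Simplifying the spheres.}
When we surger a sphere along a disk whose interior misses the system, at least one of the two resulting spheres is nonseparating. We keep such a sphere and discard the other. This preserves the cyclic order.

First remove the trivial circles on $\partial U$ by surgery on innermost disks in $\partial U$. Suppose that the remaining circles on some $\partial U_i$ are not meridians. Compress inside $U_i$ until the components there are incompressible, and hence boundary-parallel annuli. Then push them out of $U_i$. We obtain an admissible system that meets $\partial U$ only in meridians.

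Among all such systems choose one with the fewest circles on $\partial U$. Call the components of its intersection with $X$ \emph{pieces}. The pieces form an incompressible surface, and none is a boundary-parallel annulus. Otherwise a compression in $X$, or a push into a thin collar of $\partial U$, would remove circles and preserve admissibility. No piece is closed, because $L$ is essential. No piece is a disk, because no sphere meets $L_i$ exactly once. As $X$ is irreducible and its boundary consists of tori, the pieces are also boundary-incompressible.

By Kneser--Haken finiteness \cite[Chapter III]{Ja}, there is a number $h$, depending only on $X$, such that all but at most $h$ of the regions into which such a surface cuts $X$ are products between parallel pieces.

\emph{Step 2. Main pieces.}
Cap the pieces with disjoint meridional disks of $U$, each meeting $L$ once. A piece $R$ becomes a sphere $\widehat R$, and these spheres are disjoint. Now lift everything to $\widetilde Y=\R\times S^2$. Call a lifted piece $R$ \emph{main} if $\widehat R$ separates the two ends. Otherwise $\widehat R$ bounds a ball. The main pieces are ordered from left to right.

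Let $S$ be a lifted sphere of the system. The preimage $\widetilde X$ of $X$ is connected. A path in its interior meets $S$ exactly where it meets the spheres $\widehat R$ with $R\subset S$. Counting crossings modulo $2$ along such paths from the left end, we see that:
\begin{enumerate}
\item[(a)] $S$ has a main piece;
\item[(b)] a main piece to the left of all the main pieces of $S$ lies to the left of $S$.
\end{enumerate}
For (b), note that a main piece cannot lie inside one of the balls.

Let $R$ be the leftmost main piece of $S$. Cut $\widetilde X$ along all the pieces, and let $\Pi$ be the region that adjoins $R$ on the left side of $\widehat R$. Different spheres $S$ give different regions $\Pi$, since $\Pi$ cannot reach a piece to the right of $\widehat R$. This assignment commutes with deck transformations. So $\Pi$ is a product for the lifts of all but at most $h$ spheres of the system.

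Suppose that $\Pi$ is a product, and let $R'$ be its other end. Then $\widehat R'$ is parallel to $\widehat R$ and lies to its left. By (b), $R'$ lies to the left of $S$. Hence $\Pi$ is contained in the lifted chamber $W$ immediately to the left of $S$, and $R'$ lies in the other wall of $W$.

\emph{Step 3. Through arcs.}
Each circle of $\partial R$ is one end of a vertical annulus $E\subset\partial\Pi$. This annulus joins the two walls of $W$ and lies on the boundary of a lift $\widetilde U_i$ of some $U_i$. Since $W$ is simply connected, $E$ separates it. Let $W_E$ be the side that does not contain $\Pi$. The sets $W_E$ are pairwise disjoint, and $D=W_E\cap S$ is a disk bounded by a meridian of $\widetilde U_i$.

The union of $D$ with a meridional disk of $\widetilde U_i$ is a 2-cycle. The lifted thread $\widetilde\Lambda_i\subset\widetilde U_i$ is null-homologous in $\widetilde Y$ and has intersection number $\pm1$ with the meridional disk. So it crosses $D$ an odd number of times. It misses $E$, and hence $W_E$ contains a through arc of $\widetilde\Lambda_i$.

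Project back to $Y$. For each of at least $k-h$ mixed chambers, indexed by $j$, we have found a nonseparating sphere $\widehat R_j$ such that the chamber contains at least $n_{ij}=\#(\widehat R_j\cap L_i)$ through arcs of $\Lambda_i$. By \eqref{eq:through} and Lemma \ref{lem:weight},
\begin{equation}\label{eq:weighted}
k_i\ge\sum_j n_{ij},\qquad\text{and therefore}\qquad \sum_ip_ik_i\ge k-h .
\end{equation}

\emph{Step 4. Conclusion.}
Suppose that $p_i=1$ for some $i$. Then every $n_{ij}$ is positive, and it is even because $L_i$ is null-homologous. So $k_i\ge2(k-h)\ge k$, provided that $K\ge2h$.

Otherwise at least two of the weights are positive. If every $k_i$ is less than $k$, then \eqref{eq:weighted} gives $p_i(k-k_i)\le h$ for every $i$. It now suffices to take $K\ge h/p_i$ for all positive $p_i$.
\end{proof}

\subsection*{The endgame}
We claim that a torus of length greater than $jK$ contains $2^j$ disjoint tori of the tree, all of positive length. This is clear for $j=0$. For $j\ge1$, keep passing to a daughter that is at least as long as her mother. The process stops, because all sufficiently deep tori have length $0$. By Proposition \ref{prop:fork}, the last torus has two daughters of length greater than $(j-1)K$. The claim follows by induction.

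Let $T$ have positive length, and take a thread in $T$ for the union of all $qN$ disks. It passes from one plane to another, so it crosses sheets in at least $q+1$ different disks. By Lemma \ref{lem:sheet}, $C\cap T$ contains $q+1$ points at mutual distances at least $c_0/N$. Two of these lie in the same arc from Definition \ref{def:type}(3). Let $J_T$ be the subarc between them.

The endpoints of $J_T$ lie in $C$, and $J_T\cap C\subset T$. If two arcs of a circle meet, then one contains an endpoint of the other. So disjoint tori give disjoint arcs. Taking $N=jK+1$, we conclude that for every $j\ge1$,
\begin{equation}\label{eq:many}
F\text{ contains }2^j\text{ disjoint arcs of diameter at least }\frac{c_0}{jK+1}.
\end{equation}

Given $\delta\le\frac12$, let $j\ge1$ be the least integer with $2^j>A\delta^{-4}$. Then $j=O(\log(1/\delta))$. Lemma \ref{lem:arc} and \eqref{eq:many} force $16\,\omega_G(\delta)>c_0/(jK+1)$. This proves Theorem \ref{thm:main}. \qed

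\section{Scholium and Conjectures}

We first show that the bound is attained. A \emph{fold} of $\R/\Z$ at an antipodal pair of points is a map that fixes one of the two half circles and reflects the other onto it. There are two folds at each pair. The next lemma is a reformulation of Bing's shrink \cite{Bi88}.

\begin{lemma}\label{lem:fold}
Let $k$ be a power of $2$. There is a sequence of $k$ antipodal pairs such that, for every choice of folds $\pi_1,\dots,\pi_k$ at these pairs, the image of $\pi_1\circ\dots\circ\pi_k$ is an arc of length $1/(2k)$.
\end{lemma}

\begin{proof}
Divide the circle into $2k$ equal edges, and index the antipodal pairs of vertices by $\Z/k$. List $\Z/k$ as $a_1,\dots,a_k$ so that each set $\{a_j,\dots,a_k\}$ is invariant under $x\mapsto2a_j-x$. Such a list exists by induction: from a list $(b_j)$ for $k/2$, take the numbers $2b_j$ followed by the numbers $2b_j+1$.

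The composites $\pi_1\circ\dots\circ\pi_j$ carry edges onto edges. By the invariance just arranged and induction on $j$, the vertices at which this composite is locally injective are exactly those of the pairs $a_{j+1},\dots,a_k$. For $j=k$ there are none, so all edges have the same image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
As in \cite{OP}, we use long thin tubes and twists supported in their outer halves. The letter $B$ denotes constants independent of the generation.

Let $\rho_0\le\frac12$ be small, let $\rho_{n+1}=\rho_n/2$, and give $V_n=(\R/\Z)\times\rho_nD^2$ the flat metric. Let $\iota$ be $(s,z)\mapsto(-s,\bar z)$ for the half-turn, or $(s,z)\mapsto(-s,z)$ for the reflection. Let $\kappa_0,\kappa_1$ be the two folds at $\pm\frac14$.

In the tube $|z|<\rho_{n+1}$ draw an $\iota$-invariant two-link chain. Each component consists of two straight strands at $z=\pm\rho_{n+1}/2$, joined by hooks near $s=\pm\frac14$. The hooks near $s=\frac14$ form one fixed clasp, scaled by $\rho_{n+1}$. The hooks near $s=-\frac14$ are its image under $\iota$.

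Parametrize the components equivariantly by curves $c_i\colon\R/\Z\to V_n$. Use speed $\frac12$ on the hooks and speed between $\frac12$ and $1+B\rho_n$ on the strands, in such a way that the first coordinate of $c_i(s)$ is within $B\rho_n$ of $\kappa_i(s)$. Choose an equivariant orthonormal normal framing $\nu_{i,s}$ that is constant on each strand and is a scaled copy of a fixed framing on each hook. For a small fixed $a>0$, define
\[
e_{n,i}\colon V_{n+1}\to V_n,\qquad e_{n,i}(s,z)=c_i(s)+a\,\nu_{i,s}(z).
\]
These are equivariant embeddings with disjoint images in $\{|z|<\rho_{n+1}\}$. On the strands, their singular values are $|c_i'|,a,a$. On the hooks, $|\partial_se_{n,i}-c_i'|=O(a)$, uniformly in $n$. So for small $a$,
\begin{equation}\label{eq:De}
\|De_{n,i}\|\le1+B\rho_n,\qquad\|(De_{n,i})^{-1}\|\le B .
\end{equation}

Fix a smooth function $\chi$ that equals $1$ on $[0,\frac12]$ and $0$ near $1$. For angles $\theta_n\in[0,1)$ to be chosen, put
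\[
\psi_n(s,z)=\bigl(s+\theta_n\chi(|z|/\rho_n),\,z\bigr).
\]
Then $\|D\psi_n^{\pm1}\|\le B/\rho_n$, and $\psi_n$ is an isometry on the images of the $e_{n,i}$.

Let $\phi_\varnothing\colon V_0\to S^3$ be a smooth embedding that intertwines $\iota$ with a linear involution $I_0$. For a binary word $\sigma$ of length $n$, put
\[
\phi_{\sigma i}=\phi_\sigma\circ\psi_n\circ e_{n,i},\qquad T_\sigma=\phi_\sigma(V_n).
\]
Since $\sum\rho_n<\infty$, the bounds \eqref{eq:De} give $\|D\phi_\sigma\|\le B$ and $\|(D\phi_\sigma)^{-1}\|\le B^{n+1}$.

Up to an error of $B\rho_n$, the first coordinate of $\psi_n\circ e_{n,i}$ is $\kappa_i(s)+\theta_n$. Conjugation by rotations moves the pair $\pm\frac14$ to any antipodal pair. So for each power of two $k$, we can choose $\theta_k,\dots,\theta_{2k-1}$ to realize the pairs of Lemma \ref{lem:fold}. Folds are 1-Lipschitz, so the errors merely add. Each torus of generation $2k$ is then the image, under some $\phi_\tau$ with $|\tau|=k$, of a subset of $V_k$ of diameter at most $1/(2k)+B\rho_k$. Hence every torus of generation $n\ge1$ has diameter at most $B/n$.

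Define $I_{n+1}$ to be $\phi_\sigma\psi_n\iota\psi_n^{-1}\phi_\sigma^{-1}$ on each $T_\sigma$ with $|\sigma|=n$, and to be $I_n$ elsewhere. Inductively $I_n=\phi_\sigma\iota\phi_\sigma^{-1}$ on these tori, so $I_{n+1}$ is a smooth involution. The derivative bounds show that $I_n$ is $\rho_n^{-b}$-Lipschitz for some fixed integer $b$.

The maps $I_n$ converge uniformly to an involution $I$, with $\dist(I,I_n)\le B/n$. It is the involution obtained by shrinking the iterated chain with the twists $\psi_n$. If we choose the clasp and the framings as in the original constructions, it is the Montgomery--Zippin involution or Bing's involution, according to the choice of $\iota$.

Finally, $\omega_I(\delta)\le\rho_n^{-b}\delta+2B/n$. After enlarging $B$, this gives
\begin{equation}\label{eq:upper}
\omega_I(\delta)\le B/n\qquad\text{whenever }\delta\le\rho_n^{\,b+1}.
\end{equation}
Since $\rho_n=2^{-n}\rho_0$, the theorem follows.
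\end{proof}

Freedman and Starbird used ramification to make the inherent modulus of a reflection arbitrarily bad, and estimated it up to a polylogarithm. For half-turns we can give the exact order. Let $r_0\le r_1\le\cdots$ be positive integers. The \emph{ramified} Montgomery--Zippin involution is built by placing $r_n$ parallel invariant two-link chains in each torus of generation $n$. Put
\[
\rho_{n+1}=\frac{\rho_n}{2r_n},\qquad n(\delta)=\max\{n:\rho_n\ge\delta\}.
\]

\begin{scholium}
Every conjugate $I$ of the ramified involution satisfies $\omega_I(\delta)\ge c/n(\delta)$ for some $c>0$ and all small $\delta$. Some conjugate satisfies $\omega_I(\delta)\le B/n(\delta)$ for all small $\delta$.
\end{scholium}

\begin{proof}
Because $r_n$ is nondecreasing, $\rho_{mn}/\rho_0\le(\rho_n/\rho_0)^m$ for all $m,n\ge1$.

For the upper bound, place the chains in $r_n$ disjoint open tubes of radius $\rho_{n+1}$ inside $\{|z|<\rho_n/2\}$, centered on the real axis. The proof of \eqref{eq:upper} is unchanged. Apply it with $n=\lfloor n(\delta)/(b+2)\rfloor$. For small $\delta$ we have $\delta\le\rho_{(b+2)n}\le\rho_n^{\,b+1}$, as required.

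For the lower bound, use $N=nK+1$ planes. By Proposition \ref{prop:fork}, each chain in a torus of length $k\ge K$ has a member of length at least $k-K$. So generation $n$ contains at least $r_0\cdots r_{n-1}$ tori of positive length. The endgame also supplies $2^n$ disjoint tori of positive length. The larger of these two numbers is at least $(\rho_0/\rho_n)^{1/2}$, so the fixed circle contains that many disjoint arcs of diameter at least $c_0/N$.

Take $n=9(n(\delta)+1)$. The number of arcs is then at least $(\rho_0/\delta)^{9/2}$, which exceeds $A\delta^{-4}$ for small $\delta$. Lemma \ref{lem:arc} gives $16\,\omega_I(\delta)>c_0/N$.
\end{proof}

The Arc Lemma applies to every wild rotation. It is the count of long arcs that relies on solid tori, through the cyclic order of their sheets. We expect that this restriction can be removed.

\begin{conj}
The conclusion of Theorem \ref{thm:main} holds for every wild rotation that is smooth off a Cantor set defined by nested invariant handlebodies, provided that only finitely many equivariant types of mother--daughter configurations occur.
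\end{conj}

\subsection*{Questions}
What happens when the patterns grow in complexity, so that the Kneser--Haken numbers $h$ are unbounded? Can the fixed circle of a wild rotation contain only polynomially many disjoint arcs of diameter at least $\epsilon$? By Lemma \ref{lem:arc}, a negative answer would show that no wild rotation is H\"older continuous.

\end{document}
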